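\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\title{Monotone restrictions of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Kahane and Katznelson \cite{KK}, and independently M\'ath\'e \cite{Ma}, proved that every continuous function on $[0,1]$ has bounded variation on a set of Hausdorff dimension $1/2$. Monotonicity is different: a function constructed in \cite{KK} is monotone only on sets of dimension zero. It is natural to ask what happens for Brownian motion. On the line it is nondecreasing on its zero set, which has dimension $1/2$, and on no set of larger dimension \cite{BP,ABMP}.

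In $\R^d$ one requires all the coordinates to be nondecreasing on the same set. Angel, Balka, M\'ath\'e and Peres \cite{ABMP} reached dimension $1/3$ in the plane by a greedy construction. They asked whether this is best possible, and what the largest dimension is for $d\ge2$. For the longest increasing subsequence of a random walk in $\R^d$, Angel, Balka and Peres \cite{ABP} asked what the order of magnitude is, whether the greedy exponent can be improved, and whether the exponent tends to $0$ as $d\to\infty$. To our knowledge the only upper bound available, in any dimension, was the exponent $1/2$ inherited from the line.

We show that a single number $\gamma_d$ governs both problems, that for Brownian motion it gives the exact order of magnitude, and that
\[
\frac13<\gamma_2<\frac12,\qquad\qquad \frac1{\gamma_d}=d-2\log_2d+O(1).
\]
We do not obtain a closed formula for $\gamma_d$.

The paper is arranged as follows. A theorem or lemma carries the number of the subsection that contains it.

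Section 1 defines $\gamma_d$ and collects the counting tools. Section 2 proves that $\gamma_d<1/2$ for $d\ge 2$ (theorem \ref{plane}).

Section 3 deals with the order of magnitude. By theorem \ref{order}, the largest $1$-separated subset of $[0,T)$ on which Brownian motion is nondecreasing has about $T^{\gamma_d}$ points, up to constant factors, and the same holds for the Gaussian random walk. This is special to $d\ge2$: for simple random walk on the line there is an additional factor, at least logarithmic \cite{ABP}.

In section 4, theorem \ref{dimension}, we show that $\gamma_d$ is the largest Hausdorff dimension, and the largest Minkowski dimension, of a monotone restriction. It is also the exponent of the longest increasing subsequence of every centred random walk with finite variance and uncorrelated coordinates.

Section 5 shows that the greedy construction is never optimal for $d\geq 2$ (theorem \ref{greedy}). Section 6 proves the asymptotic formula (theorem \ref{high}) and ends with two questions.

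Several ideas are borrowed. The tail bound in \ref{patterns} comes from \cite{ABP,PP}; Shiraishi \cite{Sh} uses such a bound to obtain a growth exponent for distances in the Brownian range. The counting in \ref{animal} is that of greedy lattice animals \cite{CGGK}. Section 2 is related to the absence of directed paths in fractal percolation \cite{CPP,GGJ}, and its weight is an elementary form of the square function of Jones \cite{Jo}. The insertions in sections 3 and 5 are in the spirit of the enhancements of \cite{AG}.

\subsection*{Notations and terminology.}
Throughout, $d\ge2$, $B=(B^1,\dots,B^d)$ is standard Brownian motion, and $\one=(1,\dots,1)$. In $\R^d$, $x\le y$ and $x<y$ mean that the inequality holds in every coordinate. For sets, $X\le Y$ and $X<Y$ mean that it holds for all $x\in X$, $y\in Y$.

A \emph{chain} is a set $E$ of times such that $B(s)\le B(t)$ whenever $s<t$ are in $E$. A \emph{record time} of an interval $I=[a,b)$ is a $t\in I$ with $B^1(t)=\max_{[a,t]}B^1$. A \emph{record chain} of $I$ is a chain of record times; its part in a subinterval is a record chain of that subinterval.

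A set is \emph{$\eta$-separated} if its points are at mutual distance at least $\eta$. Sets $P_1,P_2,\dots$ are \emph{successive} if $\max P_i\le\min P_{i+1}$.

We denote by $N(T)$ the largest size of a $1$-separated chain in $[0,T)$, and by $N^*(T)$ the same for record chains. By scaling, the corresponding numbers for $\eta$-separated chains have the laws of $N(T/\eta)$ and $N^*(T/\eta)$. The \emph{median} of an integer variable $X$ is the largest $x$ with $\PP(X\ge x)\ge1/2$. The medians of $N(T)$ and $N^*(T)$ are $M(T)$ and $M^*(T)$. In statements valid for both kinds of chain we write ``(record) chain'', and $m$ stands for $M$ or $M^*$ accordingly.

The letters $c,C$ denote positive constants that may change from line to line and, except in section 6, may depend on $d$. ``With high probability'' (w.h.p.) means with probability tending to $1$.

\section{Counting chains}

\subsection{Patterns.}\label{patterns}
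A \emph{pattern} is a property that a finite set of times $P$ may have when seen from a time $a\le\min P$. It must be a Borel condition on $P-a$ and on the increments of $B$ over $[a,\max P]$, and it must persist when $a$ is moved to the right, up to $\min P$. The pattern \emph{occurs} in $[a,b)$ if some $P\subset[a,b)$ has it when seen from $a$. Being a $1$-separated (record) chain with $k$ points is a pattern.

\begin{lemma}
Suppose that $k$ patterns occur in $I=[a,b)$ with probabilities $p_1,\dots,p_k$. The probability that they occur in $I$ on successive sets, in a given order, is at most $p_1\cdots p_k$.
\end{lemma}
\begin{proof}
Put $\tau_0=a$, and let $\tau_i$ be the infimum of $\max P$ over the sets $P$ that have the $i$th pattern when seen from $\tau_{i-1}$. On the event in question $\tau_k<b$. By the strong Markov property, given the past at a finite $\tau_{i-1}$, we have $\tau_i-\tau_{i-1}<b-a$ with probability $p_i$.
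\end{proof}

Since $\PP(N(T)\ge M(T)+1)<1/2$, it follows that
\begin{equation}\label{tail}
\PP\bigl(N(T)\ge2kM(T)\bigr)\le2^{-k},\qquad \tfrac12M(T)\le\EE N(T)\le4M(T).
\end{equation}
The same holds for $N^*$, and for the longest increasing subsequence of any random walk.

\subsection{Doubling.}\label{doubling}
\begin{lemma}
There is $s>0$ such that $m(T/t)\le Ct^{-s}m(T)$ for $T\ge1$ and $1\le t\le2T$.
\end{lemma}
\begin{proof}
It suffices to find $\Lambda$ with $m(\Lambda T)\ge2m(T)$ for all $T\ge1$. Choose $R$ so that $\PP(\max_{[0,1]}|B|\le R)\ge3/4$. Put $\sigma_0=0$, and let $\sigma_{i+1}$ be the first record time $t\ge\sigma_i+2$ of $[0,\infty)$ with $B(t)\ge B(\sigma_i)+2R\one$.

These times are finite. Indeed, if $T_j$ is the hitting time of $j$ by $B^1$, then $\PP(B(T_j)\ge j\one)$ is a positive constant, so $\limsup_j\min_lB^l(T_j)=\infty$ almost surely by the zero--one law.

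Independently, with probability at least $1/4$, the interval $[\sigma_i,\sigma_i+1)$ contains a $1/T$-separated (record) chain of $m(T)$ points, and $B$ stays there within $R$ of $B(\sigma_i)$. Two such chains unite into a (record) chain of $[0,\infty)$. Among twenty trials two succeed with probability at least $3/4$. Choose $\Lambda$ with $\PP(\sigma_{20}\le\Lambda)\ge3/4$.
\end{proof}

\subsection{Chains made of unlikely pieces.}\label{animal}
\begin{lemma}
Let $\ell\le T$, and consider a pattern that occurs in $[0,\ell)$ with probability at most $1/2$. Let $X$ be the largest number of successive sets with this pattern whose union is a (record) chain of $[0,T)$. Then $\EE X\le Cm(T/\ell)$, with $C$ independent of the pattern.
\end{lemma}
\begin{proof}
By scaling assume $\ell=1$. Let $Y_i$ be the largest number of successive occurrences in $[i,i+1)$. The $Y_i$ are independent and $\PP(Y_i\ge k)\le2^{-k}$, so $\EE(3/2)^{Y_i}\le2$. At most $Y_i+1$ of our sets begin in $[i,i+1)$.

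The dyadic intervals of lengths $1,2,\dots,2^{\lceil\log_2T\rceil}$ that meet a given chain form a rooted subtree of the binary tree. There are at most $4^v$ such subtrees with $v$ vertices. For each of them, the sum of the $Y_i$ over its unit intervals exceeds $7v+x$ with probability at most $2^v(2/3)^{7v+x}$. As $8(2/3)^7<1/2$, the probability that this happens for some subtree is at most $(2/3)^x$. Hence $\EE X\le8\,\EE V+C$, where $V$ is the largest number of vertices in the tree of a (record) chain.

A chain that meets $k$ intervals of length $2^j$ has a $2^j$-separated subset with at least $k/2$ points. By \eqref{tail} and lemma \ref{doubling}, $\EE V\le8\sum_jm(2^{-j}T)\le Cm(T)$.
\end{proof}

\subsection{The exponent.}
Apply the last lemma to $1$-separated (record) chains of $m(\ell)+1$ points. Cutting a longest chain into such pieces gives $m(T)\le Cm(\ell)m(T/\ell)$ for $1\le\ell\le T$. Thus $Cm$ is submultiplicative, the limits
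\[
\gamma=\gamma_d=\lim_{T\to\infty}\frac{\log M(T)}{\log T},\qquad
\gamma^*=\lim_{T\to\infty}\frac{\log M^*(T)}{\log T}
\]
exist, and
\begin{equation}\label{lower}
M(T)\ge cT^\gamma,\qquad M^*(T)\ge cT^{\gamma^*}\qquad(T\ge1).
\end{equation}
By lemma \ref{doubling}, $0<\gamma^*\le\gamma\le1$.

\subsection{Ladders.}\label{ladder}
Let $0<\eta\le1$. An interval $J$ of length $|J|\ge1$ is \emph{filled} if it contains an $\eta$-separated chain of $M(|J|/\eta)$ points. For a given $J$ this has probability at least $1/2$. A \emph{ladder} is a sequence of filled intervals $J_1,J_2,\dots$, from left to right and at mutual distance at least $1$, such that $B(J_1)\le B(J_2)\le\cdots$. Its \emph{$s$-weight} is $\sum|J_i|^s$.

\begin{lemma}
Let $n\ge1$, $s>0$ and $x>(3n)^s$. Suppose that for every $\eta$, with probability at least $1/4$, the interval $[0,n)$ contains a ladder of $s$-weight at least $x$. Then $\gamma>s$.
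\end{lemma}
\begin{proof}
Choose $s'>s$ with $x\ge(3n)^{s'}$, and put $a=(3n)^{-s'}$. We claim that $M(T)\ge aT^{s'}$ for all $T\ge1$. This is clear for $T\le3n$.

Let $T>3n$, assume the claim up to $T/3$, and take $\eta=3n/T$. A filled interval $J$ of length at most $n$ contains a chain of at least $a\eta^{-s'}|J|^s$ points. With probability at least $1-(3/4)^3>1/2$, one of the three thirds of $[0,3n)$ contains a ladder as in the statement. Hence $M(T)\ge a\eta^{-s'}x\ge aT^{s'}$.
\end{proof}

\subsection{Visits to a disc.}\label{visits}
We write $D(z,r)$ for a closed disc in the plane. Recall that planar Brownian motion started at distance $r$ from $z$ reaches distance $r_2>r$ before distance $r_1<r$ with probability $\log(r/r_1)/\log(r_2/r_1)$.

\begin{lemma}
W.h.p.\ as $T\to\infty$, planar Brownian motion visits no disc of radius $3$ at more than $\log^3T$ times of a $1$-separated subset of $[0,T]$.
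\end{lemma}
\begin{proof}
W.h.p.\ the path stays in $D(0,T/2)$ up to time $T$, so it suffices to consider the discs $D(z,4)$ with $z\in\Z^2$, $|z|\le T$. Let $\sigma_1$ be the first visit to such a disc, and $\sigma_{i+1}$ the first visit from time $\sigma_i+1$ on. Visits that are $1$-separated lie in different intervals $[\sigma_i,\sigma_i+1)$.

Given the past at $\sigma_i$, with probability at least $c/\log T$ the path is outside $D(z,8)$ at time $\sigma_i+1$ and then leaves $D(0,T)$ before $\sigma_{i+1}$. So more than $\log^3T$ of the $\sigma_i$ precede the exit from $D(0,T)$ with probability at most $e^{-c\log^2T}$. Sum over $z$.
\end{proof}

\section{The upper bound in the plane}

\subsection{The statement.}\label{plane}
\begin{theorem}
$\gamma_d\le\gamma_2<1/2$ for every $d\ge2$.
\end{theorem}

The first inequality follows by forgetting coordinates. For the second, let $d=2$; by \eqref{lower} it suffices to show that $M(T)=o(\sqrt T)$.

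We use the isotropic process $Z=(U,V)=(B^1+B^2,B^1-B^2)$. On a chain, $U$ is nondecreasing and $V$ is a $1$-Lipschitz function of $U$. A Lipschitz graph is nearly straight at most scales, and we shall see that $Z$ seldom follows a straight segment in the right order.

\subsection{Tracks.}\label{tracks}
Let $T$ be large, $b=\lceil(\log\log T)^3\rceil$, and let $k=b^q$ be the least power of $b$ with $k\ge\log^3T$. Thus $\log(kb)\le C\log\log T$.

A \emph{track of scale $\lambda$} is a sequence of discs
\[
D\bigl(z_0+l\lambda(1,\sigma),\,5\lambda\bigr),\qquad l=0,20,40,\dots,\quad l<b,
\]
where $z_0\in\lambda\Z^2$, $\sigma\in b^{-1}\Z$ and $|\sigma|\le1$. A \emph{run} is an increasing sequence of times at which $Z$ visits the discs of a track in order.

\begin{lemma}
W.h.p.\ the following holds for all $\lambda=b^i$, $i\ge0$, with $R=kb\lambda\le\sqrt T$, and all $z\in R\Z^2$ with $|z|\le T$. Before time $T$ there are fewer than $k/4$ successive runs along tracks of scale $\lambda$ contained in $D(z,3R)$.
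\end{lemma}
\begin{proof}
Fix $\lambda$ and $z$. There are at most $Ck^2b^3$ tracks. From a disc of a track, $Z$ leaves $D(z,6R)$ before hitting the next disc with probability at least $c/\log(kb)$. So, from any starting point, the probability of completing a run before leaving $D(z,6R)$ is at most
\[
Ck^2b^3\bigl(1-c/\log(kb)\bigr)^{b/20-1}\le1/2 .
\]
Once outside $D(z,6R)$, the path leaves $D(0,T)$ before entering $D(z,3R)$ with probability at least $c/\log T$. Hence, from any starting point, a run is completed before the exit from $D(0,T)$ with probability at most $1-c/\log T$.

By the strong Markov property, $k/4$ successive runs before this exit have probability at most $e^{-c\log^2T}$. Sum over $\lambda$ and $z$, and recall that w.h.p.\ the exit occurs after time $T$.
\end{proof}

\subsection{Proof of theorem \ref{plane}.}
Assume the conclusions of lemmas \ref{visits} and \ref{tracks}, and that $|Z|\le\sqrt T\log T$ on $[0,T]$. Let $E\subset[0,T)$ be a $1$-separated chain, $A=U(E)$, and $\phi:\R\to\R$ a $1$-Lipschitz function with $V=\phi(U)$ on $E$.

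For a $b$-adic interval $J=[jb^i,(j+1)b^i)$, let $\sigma(J)$ be the slope of the chord of $\phi$ over $J$. Give $J$ the weight
\[
w(J)=|J|\bigl(2-\sigma(J)^2\bigr),\qquad |J|\le w(J)\le2|J|.
\]
If $J'$ runs through the $b$ children of $J$, then
\[
\sum w(J')=w(J)-\sum|J'|\bigl(\sigma(J')-\sigma(J)\bigr)^2 .
\]
Call $J$ \emph{straight} if all its children meet $A$ and satisfy $|\sigma(J')-\sigma(J)|\le1/b$. The children that meet $A$ have total weight at most $w(J)$, and at most $(1-\frac1{2b^3})w(J)$ if $J$ is not straight.

Suppose that $J=[u_0,u_0+b\lambda)$ is straight. Round $(u_0,\phi(u_0))$ to the nearest $z_0\in\lambda\Z^2$, and $\sigma(J)$ to the nearest $\sigma\in b^{-1}\Z$. The graph of $\phi$ over the child number $l$ then lies within $\lambda$ horizontally, and $3\lambda$ vertically, of $z_0+l\lambda(1,\sigma)$. So $E$ contains a run. Since $U$ is nondecreasing on $E$, different intervals $J$ give successive runs.

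Now let $J_0$ be a $b$-adic interval of length $R=kb\lambda\le\sqrt T$ that meets $A$. The tracks produced by its straight descendants of length $b\lambda$ lie in one disc $D(z,3R)$ as in lemma \ref{tracks}. So there are fewer than $k/4$ of these descendants, and their total weight is at most $R/2\le w(J_0)/2$. It follows that the descendants of length $\lambda$ that meet $A$ have total weight at most $(1-\frac1{4b^3})w(J_0)$.

Start from the largest power of $kb$ not exceeding $\sqrt T$. The intervals of this length that meet $A$ have total weight at most $C\sqrt T\log T$. We can apply the last estimate at least $c\log T/\log\log T$ times before reaching length $1$. By lemma \ref{visits}, each unit interval accounts for at most $\log^3T$ points of $E$. Therefore, w.h.p.,
\[
N(T)\le C\sqrt T\,\log^4T\,\exp\bigl(-c\log T/(\log\log T)^{10}\bigr)=o(\sqrt T).\qquad\qed
\]

\section{The order of magnitude}

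\subsection{The statement.}\label{order}
\begin{theorem}
\textbf{I}: For all $T\ge1$ and $x\ge1$,
\[
\PP\bigl(x^{-1}T^{\gamma_d}\le N(T)\le xT^{\gamma_d}\bigr)\ge1-Ce^{-cx}.
\]
\textbf{II}: For integer $T$, the same estimate holds for the length of the longest nondecreasing subsequence of the Gaussian walk $B(1),\dots,B(T)$.
\end{theorem}

The main point is the bound $M(T)\le CT^\gamma$. It will come from inserting small chains into a large one, which requires room in every coordinate. Call a chain \emph{flat} if it is $1$-separated and some coordinate varies on it by at most $1$. We show that flat chains are the only obstacle (\ref{insertion}), that they are hardly longer than record chains (\ref{flat}), and that record chains have a smaller exponent (\ref{gap}).

\subsection{Insertion.}\label{insertion}
\begin{lemma}
Suppose that for some $\beta\in(0,\gamma)$, w.h.p.\ as $\ell\to\infty$, every flat (record) chain of $[0,\ell)$ has at most $\ell^\beta$ points. Then $m(n)\le Cn^\gamma$ for $n\geq 1$.

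If also $m(n)\ge cn^\gamma$, then for large $n$, with probability at least $1/4$, the interval $[1,n)$ contains at least $cn^\gamma$ closed unit intervals $J_1,J_2,\dots$, from left to right, with $B(J_1)<B(J_2)<\cdots$.
\end{lemma}
\begin{proof}
Fix $\eta$. Call a finite set $P$ \emph{rich} if $[\min P+1,\max P-1]$ contains a closed, filled unit interval $J$ with $B(\min P)<B(J)<B(\max P)$. Let $k=2\lceil\ell^\beta\rceil\lceil\log^4\ell\rceil+1$. W.h.p., uniformly in $\eta$, the following hold in $[0,\ell)$:
\begin{enumerate}
\item[a.] flat (record) chains have at most $\ell^\beta$ points;
\item[b.] on each unit interval, each coordinate oscillates by at most $\log\ell$;
\item[c.] among any $\lceil\log^2\ell\rceil$ consecutive intervals $[i,i+1)$, one is filled.
\end{enumerate}
Then every $1$-separated (record) chain $P$ with $k$ points is rich. Indeed, let $t$ be its middle point. By a, every coordinate increases by at least $\log^4\ell$ from $\min P$ to $t$, and again from $t$ to $\max P$. By c, a filled interval follows $t$ within time $\log^2\ell+3$. By b, each coordinate on it is within $2\log^3\ell$ of its value at $t$.

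For large $\ell$, lemma \ref{animal} therefore applies to the $1$-separated (record) chains of $k$ points that are not rich. Let $n\ge\ell$, and cut a longest (record) chain of $[0,n)$ into pieces of $k$ points. With probability at least $1/2$ there are at least $m(n)/k-1$ pieces. With probability at least $3/4$, at most $Cm(n/\ell)$ of them are not rich. So with probability at least $1/4$ we obtain a ladder of at least
\[
x=m(n)/k-C_1m(n/\ell)
\]
unit intervals, where $C_1$ does not depend on $\ell$ or $\eta$. Lemma \ref{ladder} with $s=\gamma$ forces $x\le(3n)^\gamma$, whence
\[
\frac{m(n)}{n^\gamma}\le\frac{C_1k}{\ell^\gamma}\cdot\frac{m(n/\ell)}{(n/\ell)^\gamma}+3k.
\]
Fix $\ell$ so large that $C_1k\ell^{-\gamma}\le1/2$. Iterating shows that $m(n)/n^\gamma$ is bounded. If it is also bounded below, a larger fixed $\ell$ makes $x\ge m(n)/2k$, which gives the second assertion.
\end{proof}

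\subsection{Flat chains.}\label{flat}
We use L\'evy's theorem that $\max_{[0,t]}B^1-B^1(t)$, as a process, has the law of $|B^1|$. In particular the set $\mathcal R$ of record times of $[0,\infty)$ has the law of the zero set of $B^1$.

\begin{lemma}
W.h.p.\ as $\ell\to\infty$, every flat record chain of $[0,\ell)$ has at most $\log^3\ell$ points, and every flat chain in $[0,\ell)$ has at most $6\log^9\ell\cdot M^*(\ell+1)$ points.
\end{lemma}
\begin{proof}
Put $\lambda=\log\ell$. By L\'evy's theorem, the record times at which $B^l$, $l\ge2$, lies in a given unit interval correspond to the visits of a planar Brownian motion to a unit segment. Lemma \ref{visits} applies to them.

Next consider the record times with $B^1\in[j,j+2]$, for an integer $0\le j\le\ell$. After such a time, $B^1$ rises by more than $2$ within unit time with probability at least $c$, and then there are no more of them. So more than $\lambda^3$ of them are $1$-separated with probability at most $e^{-c\lambda^3}$. Summing over $j$ proves the first assertion.

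For the second, we may assume that the flat coordinate is $B^1$. W.h.p., on $[0,\ell+1]$ we have $|B|\le\ell$, each coordinate oscillates by at least $1/\lambda$ and at most $\lambda$ on every unit interval, and lemma \ref{visits} holds for all the pairs $(B^1,B^l)$.

Let $E$ be a flat chain, and keep every $\lceil\lambda^5\rceil$th point. By lemma \ref{visits}, each $B^l$, $l\ge2$, increases by more than $2\lambda$ between kept points. Move each kept point forward, by at most $1$, to a time at which $B^1\in\lambda^{-1}\Z$. The new points are $1$-separated, the other coordinates still increase along them, and $B^1$ takes on them at most $3\lambda^2$ values. So some level set $\{B^1=y\}$, with $y\in\lambda^{-1}\Z$ and $|y|\le\ell$, contains a $1$-separated chain in $[0,\ell+1)$ with at least $|E|/6\lambda^7$ points.

For fixed $y$, the strong Markov property at the first visit to $y$ and L\'evy's theorem show that the largest size of such a chain is stochastically at most $N^*(\ell+1)$. By \eqref{tail}, w.h.p.\ it is at most $\lambda^2M^*(\ell+1)$ for all these $y$.
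\end{proof}

\subsection{Record chains are not optimal.}\label{gap}
\begin{lemma}
$\gamma^*<\gamma$.
\end{lemma}
\begin{proof}
Suppose that $\gamma^*=\gamma$. By \eqref{lower} and the last two lemmas,
\begin{equation}\label{two}
c_1t^\gamma\le M^*(t)\le Ct^\gamma\qquad(t\ge1).
\end{equation}
A \emph{gap} is a complementary interval $(u,v)$ of $\mathcal R$. Let $\mathcal G$ be the $\sigma$-field generated by $\mathcal R$ and the values of $B$ on $\mathcal R$. Given $\mathcal G$, the paths over different gaps are independent; $B^1(u)-B^1$ is a Brownian excursion of duration $v-u$, and the other coordinates are independent Brownian bridges \cite[Chapter XII]{RY}. A record chain makes no use of these paths. We shall use them, at many scales, to contradict lemma \ref{ladder}.

\smallskip
\emph{Step 1: eligible pieces.} Let $P$ be a $1$-separated record chain with $k$ points, first point $a$ and last point $b$, and put $r=k^{1/\gamma}$. Call $P$ \emph{eligible} if $B(b)\ge B(a)+\ve\sqrt r\,\one$ and $[a,b]$ contains a gap $(u,v)$ with
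\begin{gather*}
\ve r\le v-u\le r/\ve,\qquad B^1(u)\ge B^1(a)+\ve\sqrt r,\\
|B(u)-B(a)|\le\sqrt r/\ve,\qquad |B(v)-B(a)|\le\sqrt r/\ve .
\end{gather*}
Since $a$ is a record time, this depends only on the increments over $[a,b]$. We claim that for each $\Lambda\geq 1$ there is $\ve>0$ such that, for all large $k$, an ineligible $P$ occurs in $[0,\Lambda r)$ with probability at most $1/2$.

Cut $[0,\Lambda r)$ into $\ell=\Lambda/\delta^2$ blocks of length $\delta^2r$, where $\delta$ is small and $k$ is so large that $\delta^2r\ge1$. By lemma \ref{flat} and scaling, w.h.p.\ as $\delta\to0$, a record chain on which some coordinate varies by at most $\delta\sqrt r$ meets at most $2\log^3\ell$ blocks. By \eqref{tail} and \eqref{two}, w.h.p.\ no block contains more than $C\delta^{2\gamma}k\log^2\ell$ points of a $1$-separated record chain. We can therefore fix $\delta$ so that, with probability at least $3/4$, every $P$ satisfies $B(b)>B(a)+\delta\sqrt r\,\one$.

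The levels $B^1(u)$ of the gaps are dense in $(0,\infty)$. So, by scaling, there is $\ve<\min(\delta/2,1/\Lambda)$, independent of $r$, for which the following holds with probability at least $3/4$. The set $B([0,\Lambda r])$ has diameter at most $\sqrt r/\ve$, and every open interval of length $\delta\sqrt r/2$ in $[0,\max_{[0,\Lambda r]}B^1]$ contains the level of a gap of length at least $\ve r$. A gap with level between $B^1(a)+\delta\sqrt r/2$ and $B^1(a)+\delta\sqrt r$ then makes $P$ eligible. This proves the claim.

By lemma \ref{animal} and \eqref{two}, for $n\ge\Lambda r$ the largest number of successive ineligible pieces of a record chain of $[0,n)$ has expectation at most $C\Lambda^{-\gamma}M^*(n)/k$. Fix $\Lambda$ so that this is at most $M^*(n)/200k$, and fix $\ve$ accordingly.

\smallskip
\emph{Step 2: open pieces.} Let $K=7/c_1$. For an eligible $P$ choose a gap as above, and let
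\[
Q=B(a)+\ve\sqrt r\,[\tfrac13,\tfrac23]^d,\qquad I=[u+\ve r/3,\ u+2\ve r/3].
\]
Note that $B(a)\le Q\le B(b)$. Call $P$ \emph{open} if $I$ contains a ladder with values in $Q$ and $\gamma$-weight at least $Kk$. We claim that, given $\mathcal G$, this has probability at least some $p>0$ independent of $\eta$ and of $k$, provided $k$ is large.

Consider the conditional law of $B$ on $I$, restricted to paths that stay in $Q$. With respect to Brownian motion started uniformly in $Q$, it has a density that depends only on the two endpoints. This density is bounded below by a constant $c(\ve)$: it is positive and continuous, the cube $Q$ lies at least $\ve\sqrt r/3$ below the level of the gap, and after scaling all parameters range over a compact set. So it suffices to treat Brownian motion.

Place $h$ cubes of side $\ve\sqrt r/3h$ along the diagonal of $Q$, and let $r'=c_0\ve^2r/h^2$ with $c_0$ small. Started near the centre of one of these cubes, $B$ stays in the concentric cube of half the size for time $r'$ with probability at least $3/4$. With probability at least $1/4$ this time interval is also filled. The path can then move close to the next centre in time $\ve r/6(h+1)$, without leaving $Q$, with probability at least $c(\ve,h)$. Once $k$ is so large that $r'\ge1$, this produces a ladder of $\gamma$-weight
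\[
h\,(r')^\gamma=h^{1-2\gamma}(c_0\ve^2)^\gamma k.
\]
By theorem \ref{plane}, $\gamma<1/2$, so a large fixed $h$ makes this at least $Kk$. This proves the claim.

\smallskip
\emph{Step 3: many scales.} Choose $\nu$ with $(1-p)^{\nu/2}\le1/100$. Choose large sizes $k_1<\dots<k_\nu$, each dividing the next, with $(k_{j+1}/k_j)^{1/\gamma}>\ve^{-2}$. Finally take $n$ large.

With probability at least $1/2$ there is a $1$-separated record chain $E$ of $[0,n)$ with exactly $M^*(n)$ points; choose it $\mathcal G$-measurably. For each $j$, cut $E$ from the left into pieces of $k_j$ points. These partitions are nested, and different eligible pieces use different gaps. So, given $\mathcal G$, they are open independently.

By step 1, at each scale the expected number of points outside eligible pieces is at most $M^*(n)/100$. By Markov's inequality, with probability at least $2/5$, the chain $E$ exists and four fifths of its points lie in eligible pieces at $\nu/2$ scales or more. Given $\mathcal G$, each such point lies in an open piece with probability at least $99/100$. Hence, with probability at least $1/4$, the open pieces cover half of $E$.

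The maximal open pieces are disjoint, and their ladders join into one ladder. Its $\gamma$-weight is at least $KM^*(n)/2\ge\frac72n^\gamma>(3n)^\gamma$. This holds for every $\eta$, and lemma \ref{ladder} gives $\gamma>\gamma$, a contradiction.
\end{proof}

\subsection{Proof of theorem \ref{order}.}
By lemmas \ref{flat} and \ref{gap}, the hypothesis of lemma \ref{insertion} holds for all chains, with any $\beta\in(\gamma^*,\gamma)$. Thus $M(T)\le CT^\gamma$, and the upper tails in both parts follow from \eqref{tail}.

By \eqref{lower}, the second assertion of lemma \ref{insertion} applies too. A closed unit interval contains an integer. So, for every $n$, both $N(n)$ and the longest nondecreasing subsequence of $B(1),\dots,B(n)$ have size at least $cn^\gamma$ with probability at least $1/4$.

For the lower tails we may assume $x<T^\gamma$. Cut $[0,T]$ into $\lfloor c'x\rfloor$ equal blocks, with $c'$ small. Independently, each contains a chain of at least $T^\gamma/x$ points with probability at least $1/4$. \qed

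\section{Dimension, and random walks}

\subsection{The statement.}\label{dimension}
\begin{theorem}
\textbf{I}: Almost surely, every $E\subset[0,1]$ on which $B$ is nondecreasing has upper Minkowski dimension at most $\gamma_d$, and there is a compact $E\subset[0,1]$ of Hausdorff dimension $\gamma_d$ on which all the coordinates of $B$ are strictly increasing.

\textbf{II}: Let $S$ be a random walk in $\R^d$ with i.i.d.\ steps of mean zero, whose coordinates are uncorrelated and have finite positive variances. Let $L_n$ be the length of the longest nondecreasing subsequence of $S(1),\dots,S(n)$. Then $L_n=n^{\gamma_d+o(1)}$ almost surely. The same holds for strictly increasing subsequences.
\end{theorem}

\subsection{Ordered intervals.}
Say that closed intervals $J_1,J_2,\dots$, listed from left to right, are \emph{ordered} if $B(J_1)<B(J_2)<\cdots$. Each interval provided by lemma \ref{insertion} contains one of the form $[i/2,(i+1)/2]$. Rescale time by $2$ and make five independent attempts. We find that for every $s<\gamma$ there are integers $n$, $h=\lceil\log_28n\rceil$ and $K\ge(nh)^s$ such that
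\begin{equation}\label{ordered}
\PP\bigl(\text{some $K$ of the intervals $[i,i+1]\subset[0,n]$ are ordered}\bigr)>3/4 .
\end{equation}

\subsection{Proof of part I.}
By \eqref{tail} and the Borel--Cantelli lemma, for all large $j$ every $2^{-j}$-separated chain in $[0,1]$ has at most $j^22^{j\gamma}$ points. This gives the upper bound.

Fix $s<\gamma$ and take $n,h,K$ as in \eqref{ordered}. Every closed interval is \emph{$0$-good}. It is \emph{$(j+1)$-good} if, among its $nh$ equal closed parts, there are $K$ that are $j$-good and ordered. We show by induction that an interval is $j$-good with probability at least $1/2$. Collect the parts into $n$ groups of $h$. With probability at least $3/4$, some $K$ of the groups are ordered. With probability at least $1-n2^{-h}\ge7/8$, every group contains a $j$-good part. This completes the induction.

A $(j+1)$-good interval is $j$-good. So with probability at least $1/2$ an interval is $j$-good for all $j$, and then it has $K$ ordered parts with the same property. We obtain a Cantor set on which $B$ is strictly increasing, whose $j$th stage has $K^j$ intervals of relative length $(nh)^{-j}$. Its natural measure satisfies $\mu(J)\le C|J|^s$, so its Hausdorff dimension is at least $s$. By independence over disjoint subintervals, almost surely every interval contains such a set, for every $s<\gamma$.

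By Blumenthal's law there are times $t_j\downarrow0$ with $B(t_j)>0$. Passing to a subsequence and using continuity, we find disjoint intervals $J_j\ni t_j$, shrinking to $0$, with $0<B(J_{j+1})<B(J_j)$. Take in $J_j$ a set as above of dimension at least $\gamma-1/j$. The union of these sets and $\{0\}$ is the required $E$. \qed

\subsection{Proof of part II.}
Normalize the variances to $1$, which does not affect the order. By Donsker's theorem, the interpolated paths $S_k(t)=S(kt)/\sqrt k$ converge in law to $B$ on $[0,n]$. Let $\mu(k)$ be the median of $L_k$, and $\mu'(k)$ the median for strictly increasing subsequences.

Having a $1$-separated chain of a given size in $[0,n]$ is a closed condition on a path. So by \eqref{tail}, for fixed $n$ and large $k$, with probability at least $3/4$ all such chains for $S_k$ have at most $6M(n+1)$ points. A nondecreasing subsequence of $S(1),\dots,S(nk)$ then meets at most $12M(n+1)$ of the $n$ blocks of $k$ steps. With probability at least $7/8$, no block contributes more than $C\mu(k)\log n$ terms. Thus
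\[
\mu(nk)\le Cn^\gamma\log n\cdot\mu(k)\qquad(k\ge k_0(n)).
\]
Iterating, and then letting $n\to\infty$, gives $\mu(k)\le k^{\gamma+o(1)}$.

The event in \eqref{ordered} is open. So for large $k$ it has probability at least $3/4$ for $S_{hk}$. With probability at least $7/8$, each of the $n$ blocks of $hk$ steps has a sub-block of $k$ steps containing a strictly increasing subsequence of length $\mu'(k)$. Hence $\mu'(nhk)\ge K\mu'(k)$ for large $k$. As $s<\gamma$ is arbitrary, $\mu'(k)\ge k^{\gamma-o(1)}$.

The almost sure statements follow from the Borel--Cantelli lemma. For the upper bound use \eqref{tail}. For the lower bound cut the first $n$ steps into $\lfloor\log^2n\rfloor$ independent blocks. \qed

\section{The greedy construction}

\subsection{The statement.}\label{greedy}
Let $\Omega=\R^d\setminus[0,\infty)^d$, and let $\tau$ be the exit time of Brownian motion from this Lipschitz cone. There is a positive harmonic function $H$ on $\Omega$, vanishing on $\partial\Omega$ and homogeneous of some degree $2\alpha>0$, and $\PP_x(\tau>t)\sim CH(x)t^{-\alpha}$ as $t\to\infty$ \cite{BS}. Since $\Omega$ contains a half-space, $\alpha\le1/2$. The number $\alpha=\alpha_d$ is the exponent of the greedy construction of \cite{ABP}, and $\alpha_2=1/3$.

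\begin{theorem}
$\gamma_d>\alpha_d$ for every $d\ge2$. In particular $\gamma_2>1/3$.
\end{theorem}

The greedy chain sometimes makes a long step in the first coordinate and, soon afterwards, a long step in all the others. The two steps span a large cube, in which a new chain can be inserted at little cost.

\subsection{Long steps.}
Put $\sigma_0=0$ and $x_i=B(\sigma_i)$, where $\sigma_i$ is the first $t>\sigma_{i-1}$ with $B(t)\ge x_{i-1}+\one$. The $i$th \emph{step} is the path
\[
Y(t)=B(\sigma_{i-1}+t)-x_{i-1}-\one,\qquad 0\le t\le\sigma_i-\sigma_{i-1}.
\]
The steps are independent copies of Brownian motion started at $-\one$ and stopped at $\tau$. Since $\PP(\sigma_k\geq n)\le k\,\EE\min(\tau,n)/n\le Ckn^{-\alpha}$, there is $c_2>0$ such that
\begin{equation}\label{time}
\PP(\sigma_k<n)\ge3/4\qquad\text{for }k=\lfloor c_2n^\alpha\rfloor .
\end{equation}

Let $D_\rho\subset\Omega$ be the closed ball of radius $\rho$ and centre $\rho(-2,2,\dots,2)$. Fix $\eta$ and a small $c_0>0$. For large $\rho$ consider two events concerning a step.
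\begin{itemize}
\item[$A_\rho$:] $Y^1(\tau)\ge3\rho$.
\item[$A'_\rho$:] $Y^l(\tau)\ge3\rho$ for all $l\ge2$, and $Y$ stays in $D_\rho$ during a time interval of length $2c_0\rho^2$ whose first half is filled.
\end{itemize}
Both have probability at least $c\rho^{-2\alpha}$, with $c$ independent of $\eta$, as we now check.

The probability of hitting the middle half of $D_1$ before $\tau$, as a function of the starting point, is positive and harmonic in $\Omega$ near the vertex, and vanishes on $\partial\Omega$. By the boundary Harnack principle for Lipschitz domains \cite[Chapter III]{Ba}, it is at least $cH$ near the vertex. By scaling, $Y$ hits the middle half of $D_\rho$ with probability at least $c\rho^{-2\alpha}$.

It then stays in $D_\rho$ for time $2c_0\rho^2$ with probability at least $3/4$, and the first half is also filled with probability at least $1/4$. Finally, because $d\ge2$, each of the two conditions on $Y(\tau)$ holds on a nonempty relatively open part of $\partial\Omega$. By scaling, each has probability at least $c$ from any point of $D_\rho$.

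\subsection{Proof of theorem \ref{greedy}.}
Let $\rho_j=2^{j/2\alpha}$. For large $j$, both events at scale $\rho_j$ have probability at least $4p_j$, where $p_j=c_32^{-j}$. Take $\nu\ge6$ and $\delta=(12\nu)^{-1/2}$. Choose $\nu$ consecutive \emph{ranks} $j$, so large that $c_0\rho_j^2\ge1$ and $w_j=\lfloor\delta/p_j\rfloor\ge1$.

Working down from the highest rank, choose pairwise disjoint subevents of the $A_{\rho_j}$ and $A'_{\rho_j}$, each of probability exactly $p_j$. This is possible because the law of a step has no atoms, and the subevents chosen earlier have total probability at most $3p_j$. Label each step $j$, $j'$, or not at all, according to the subevent that occurs. The labels are i.i.d., and their law does not depend on $\eta$.

A \emph{pair of rank $j$} consists of indices $i<i'\le i+w_j$ with labels $j$ and $j'$ respectively. During step $i'$ there is a filled interval $J$ of $\alpha$-weight $c_0^\alpha2^j$. With $e_1=(1,0,\dots,0)$, it satisfies
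\[
x_{i-1}\le x_{i'-1}-3\rho_je_1\le B(J)\le x_{i'} .
\]
So pairs with disjoint spans $[i,i']$ yield a ladder.

Retain a pair if its span meets the span of no other pair of equal or higher rank. The retained spans are disjoint. Condition on $(i,i')$ being a pair of rank $j$. The expected number of other pairs that share an index with it is at most $2w_jp_j\le2\delta\le1/4$. The expected number of the remaining pairs of rank $l\ge j$ whose span meets $[i,i']$ is at most $\sum_l3w_l^2p_l^2\le3\nu\delta^2=1/4$. Hence the pair is retained with probability at least $1/2$.

The expected weight of the retained pairs that start at a given index is therefore at least
\[
\tfrac12\sum_jc_0^\alpha2^jw_jp_j^2\ge\tfrac14c_0^\alpha c_3\delta\nu=c\sqrt\nu .
\]
These weights are bounded and have finite range of dependence. By Chebyshev's inequality and \eqref{time}, for $n$ large, with probability at least $1/2$ the interval $[0,n)$ contains a ladder of $\alpha$-weight at least $c\sqrt\nu\,n^\alpha$. Here $c$ is independent of $\nu$, and neither $c$ nor $n$ depends on $\eta$. Take $c\sqrt\nu>3^\alpha$ and apply lemma \ref{ladder}. \qed

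\section{High dimension}

\subsection{The statement.}\label{high}
\begin{theorem}
There is an absolute constant $C$ such that, for all $d\ge2$,

\textbf{I}: $1/\gamma_d\le d-2\log_2d+C$;

\textbf{II}: $1/\gamma_d\ge d-2\log_2d-C$.
\end{theorem}

In this section all constants are absolute, and we may assume that $d$ is large. The formula has a simple meaning. Two distant chains can be joined with probability about $2^{-d}$. Moving one of them by a fraction $d^{-2}$ of their distance gives an essentially new chance. So doubling the size of a chain multiplies the time required by about $2^d/d^2$.

\subsection{Proof of part I.}
Fix $T\ge1$. Let $G_i$ be the event that $I_i=[i,i+1)$ contains a $1/T$-separated chain of $M(T)$ points and that the oscillations of the $d$ coordinates on $I_i$ add up to at most $8d$. Each oscillation has mean less than $2$, so $\PP(G_i)\ge1/4$.

For $0\le i<n$ and $d^2<j-i\le2d^2$, put
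\[
A_{ij}=G_i\cap G_j\cap\{B(I_i)\le B(I_j)\},
\]
and let $X$ be the number of these events that occur.

Condition on the increments over $I_i$ and $I_j$, assume $G_i\cap G_j$, and let $w_l$ be the sum of the two oscillations of $B^l$. Then $A_{ij}$ holds if $B^l(j)-B^l(i+1)\ge w_l$ for all $l$. These Gaussian variables have variance at least $d^2$, and $\sum w_l\le16d$. So the conditional probability is at least $\prod_l\frac12e^{-Cw_l/d}\ge c2^{-d}$. Thus $\EE X\ge cnd^22^{-d}$.

The events $A_{ij}$ and $A_{i'j'}$ are independent unless $[i,j]$ meets $[i',j']$. In that case the symmetric difference of these intervals has length $x=|i-i'|+|j-j'|$. The correlation $\rho$ of the increments of $B^l$ over them satisfies $\rho^2\le1-x/4d^2$, so $\arccos\rho\ge\sqrt x/2d$. Since $A_{ij}$ implies $B(i)\le B(j)$, the formula for Gaussian quadrant probabilities gives
\[
\PP(A_{ij}\cap A_{i'j'})\le\Bigl(\frac12-\frac{\arccos\rho}{2\pi}\Bigr)^d\le2^{-d}e^{-\sqrt x/2\pi}.
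\]
Summing, $\operatorname{Var}X\le Cnd^22^{-d}$. Hence $\PP(X>0)\ge1/2$ for $n=\lceil C'2^d/d^2\rceil$, with a suitable $C'$. As $n+2d^2\le2n$, we obtain $M(2nT)\ge2M(T)$ for all $T\geq1$. Therefore $1/\gamma\le\log_22n$. \qed

\subsection{The cost of a link.}\label{link}
\begin{lemma}
Let $I,J$ be intervals of length $\theta$, with $J$ to the right of $I$ at distance at least $d^2\theta/4$. Let $F$ and $G$ be events determined by the increments over $I$ and over $J$ respectively. Then
\[
\PP\bigl(F,\ G,\text{ and }B(s)\le B(t)\text{ for some }s\in I,\ t\in J\bigr)\le C2^{-d}\bigl(\PP(F)\PP(G)\bigr)^{1-1/d}.
\]
\end{lemma}
\begin{proof}
Take $\theta=1$ and define $w_l$ as above. The increment of $B^l$ between the two intervals must be at least $-w_l$. Given the increments over $I$ and $J$, this has probability at most $\frac12e^{2w_l/d}$. The $w_l$ are i.i.d., so H\"older's inequality gives
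\[
\EE\bigl[1_{F\cap G}\,e^{2\sum w_l/d}\bigr]\le\PP(F\cap G)^{1-1/d}\,\EE e^{2w_1}.\qedhere
\]
\end{proof}

\subsection{Proof of part II.}
Let $p=d-2\log_2d-C_1$, with $C_1\geq 1$ to be chosen, and let $d$ be so large that $p\ge d/2$. Put $\kappa=d^{2p}$. We prove by induction on the integer $x\ge1$ that
\begin{equation}\label{induction}
\PP(N(t)>x)\le\kappa\,t\,x^{-p}\qquad\text{for all }t>0.
\end{equation}
This implies $\gamma\le1/p$. It holds for $x\le d^2$, since $N(t)=1$ for $t\le1$.

Let $x>d^2$, $b=\lfloor x/d\rfloor$ and $\lambda=\kappa(db)^{-p}$. As $(x/db)^p\le e$, it suffices to prove that $\PP(N(t)>db)\le\lambda t/3$, and we may assume $\lambda t\le3$. By the induction hypothesis, for $1\le i\le d-1$,
\[
\PP(N(t')>ib)\le\lambda_it'\quad\text{for all }t'>0,\qquad\text{where }\lambda_i=\lambda(d/i)^p\le\lambda(d/i)^d.
\]

Consider a $1$-separated chain $t_0<\dots<t_{db}$ in $[0,t)$. Its \emph{links} are the $d$ intervals $[t_{(i-1)b},t_{ib}]$. Let $R$ be the power of $2$ such that the longest link has length in $[R,2R)$. Then $1\le R\le t$, and the chain lies in one of at most $2t/R$ \emph{windows} $[2dRi,2dR(i+2))$, each of length $4dR$.

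A link is \emph{long} if its length is at least $R/d^4$. Cut a window into $4d^7$ intervals of length $R/d^6$ and apply lemma \ref{link} with trivial $F,G$. We see that a window contains times $s$ and $s'\ge s+R/d^4$ with $B(s)\le B(s')$ with probability at most
\[
\ve=d^{15}2^{-d}.
\]
Let $j\ge1$ be the number of long links. Removing them leaves $j+1$ \emph{strings} of consecutive short links, some possibly empty. A string of $i$ links contains a chain of $ib+1$ points.

We distinguish five cases. In the first four we use lemma \ref{patterns}, and the probability found is $o(1)\lambda t$, uniformly in $x$ and $t$, as $d\to\infty$.

\smallskip
\textbf{a.} $R\le R_0=1/(4d^3\lambda_1)$. The window contains $d$ successive chains of $b+1$ points. The probability is at most
\[
\sum_{R\le R_0}\frac{2t}R\,(4dR\lambda_1)^d\le16\,d^{3-2d}\lambda_1t\le16\,d^{3-d}\lambda t.
\]
From now on $R_0<R\le3/\lambda$, which leaves at most $d^2$ values of $R$.

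\smallskip
\textbf{b.} $j>d/2$. The long links alone bound the probability by
\[
4t\ve^{d/2}/R_0\le16\,d^{d+3}\ve^{d/2}\lambda t .
\]

\textbf{c.} $2\le j\le d/2$. Some string has $i\ge(d-j)/(j+1)$ links, and for such $i$ we have $\lambda_i\le(j+1)^de^{2j}\lambda$. The string has $j+1$ possible positions among the long links. Since $j+1\le3^{j/2}$, the probability is at most
\[
8d^3\lambda t\sum_{j\ge2}(j+1)^{d+1}e^{2j}\ve^j\le8d^3\lambda t\sum_{j\ge2}\Bigl(Cd^{15}\bigl(\sqrt3/2\bigr)^d\Bigr)^j .
\]

\textbf{d.} $j=1$, and one string has at least $2d/3$ links. In the same way, the probability is at most $16d^3\ve(3/2)^d\lambda t$.

\smallskip
\textbf{e.} $j=1$, and the two strings have $\frac{d-1}2+y$ and $\frac{d-1}2-y$ links, in either order, with $0\le y\le\frac{d-1}4$. This covers all remaining chains.

Let $\theta=R/d^2$. Each string is shorter than $\theta$, so it lies in an interval $[l\theta,(l+2)\theta)$. The two intervals are at distance between $R/2$ and $2R$, and there are at most $Cd^2t/\theta$ such pairs of intervals. Put
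\[
\lambda_*=\lambda\Bigl(\frac{2d}{d-1}\Bigr)^p\le e\,2^p\lambda,\qquad w=2\theta\lambda_* .
\]
Because $d/2\le p\le d-1$, the values of $\lambda_i$ for the two strings are at most $\lambda_*e^{-y/2}$ and $\lambda_*e^{4y}$. By lemma \ref{link}, the probability for given $R$ and $y$ is at most
\[
Cd^22^{-d}\lambda_*t\cdot\frac1w\Bigl(\min(1,we^{-y/2})\min(1,we^{4y})\Bigr)^{1-1/d}.
\]
For $w\ge1$, the expression after the dot is at most $w^{-1}(we^{-y/2})^{1/2}=w^{-1/2}e^{-y/4}$. For $w<1$ it is at most
\[
w^{-1}(we^{-y/2})^{1-1/d}(we^{4y})^{1/16}\le w^{1/32}e^{-y/8}.
\]
Now $w$ runs through a geometric progression of ratio $2$, and $2y$ is an integer, so these bounds have a bounded sum. The probability of case e is thus at most $C_2d^22^{p-d}\lambda t=C_22^{-C_1}\lambda t$, where $C_2$ does not depend on $C_1$.

\smallskip
Choose $C_1$ with $C_22^{-C_1}\le1/6$. For large $d$ the five cases add up to at most $\lambda t/3$, which proves \eqref{induction}. \qed

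\subsection{Questions.}
For non-Gaussian steps we have identified the exponent, but not the order of magnitude up to constants.

\smallskip\noindent\textbf{Question.} \emph{Does theorem \ref{order} hold for simple random walk on $\Z^d$? Does $N(T)/T^{\gamma_d}$ converge in law?}

\smallskip
For $n$ independent uniform points of $[0,1]^d$, the longest increasing subsequence has order $n^{1/(d+1)}$ \cite{BW}. The same exponent governs the restrictions of bounded variation of $\R^d$-valued functions \cite{KK}. Theorems \ref{greedy} and \ref{high} show that $\gamma_d>1/(d+1)$ for $d=2$ and for all large $d$.

\smallskip\noindent\textbf{Question.} \emph{Is $\gamma_d>1/(d+1)$ for every $d\ge2$?}

\end{document}
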